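\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{para}{}[section]

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\M}{\mathrm{M}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\II}{\mathrm{I}}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\Fields}{\mathfrak{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[The splitting principle in arbitrary characteristic]
{The splitting principle for cohomological invariants of reflection groups
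in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove Serre's splitting principle for every finite orthogonal reflection group over a
field of characteristic not~$2$, whether or not the characteristic divides the order of the
group. For an arbitrary finite group generated by pseudo-reflections over an arbitrary field
we show that cohomological invariants are detected on the diagonalizable subgroups. Both
results hold for invariants with values in cycle modules and, in characteristic not~$2$,
for Witt and Milnor--Witt $K$-theory invariants.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field~$k$ and a cycle module~$\M_{\ast}$ over~$k$ in the sense of Rost~\cite{Ro}, for
example Milnor $K$-theory. A \emph{cohomological invariant} of degree~$n$ of a finite
group~$G$ is a family of maps
$$
a_{L}:\HH^{1}(L,G)\longrightarrow\M_{n}(L),
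$$
indexed by the finitely generated extensions~$L$ of~$k$ and natural in~$L$. The usual first
step in computing such invariants is to find small subgroups on which they are detected.

Serre showed that for a symmetric group the subgroups generated by commuting transpositions
suffice, and announced the analogous \emph{splitting principle} for Weyl groups
\cite[Part~I, 24.9 and 25.15]{GMS}. For Weyl groups and Galois cohomology modulo~$2$ he later
indicated a proof in every characteristic other than~$2$, see~\cite{Se3} and the appendix
of~\cite{Hi}. Ducoat~\cite{Du} treated finite Coxeter groups in characteristic zero. Gille
and Hirsch~\cite[Thm.~4.6]{GH} proved the principle for all cycle modules and all orthogonal
reflection groups~$W$ whose order is prime to the characteristic. Here an \emph{orthogonal
reflection group} is a finite group generated by reflections of a regular symmetric bilinear
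space. Our first result removes their hypothesis on the order.

\medskip\noindent
\textbf{Theorem A.} \emph{Let~$W$ be an orthogonal reflection group over a field~$k$ of
characteristic not~$2$. An invariant of~$W$ with values in a cycle module over~$k$ is zero if
and only if it vanishes on every elementary abelian $2$-subgroup of~$W$ generated by
reflections.}

\medskip
This applies for instance to the finite orthogonal groups $\Orth_{n}(\F_{q})$, $q$ odd, and to
all their reflection subgroups, irreducible or not. Such groups are in general not Coxeter
groups, and for the same abstract group the principle can fail in characteristic zero, see
Remark~\ref{Remarks}~(ii).

Gille and Hirsch ask in~\cite[Rem.~4.11~(ii)]{GH} whether the invariants of a
pseudo-reflection group of order prime to the characteristic are detected on its abelian
subgroups generated by pseudo-reflections. This fails for the complex reflection group
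$G(4,4,3)$, see Remark~\ref{Remarks}~(i). With a larger family of abelian subgroups, however,
the principle holds with no hypothesis on the group or the field.

\medskip\noindent
\textbf{Theorem B.} \emph{Let~$k$ be any field, $V$ a finite dimensional $k$-vector space, and
$W\subset\GL(V)$ a finite group generated by pseudo-reflections. An invariant of~$W$ with
values in a cycle module over~$k$ is zero if and only if it vanishes on every subgroup of~$W$
which is diagonalizable over~$k$.}

\medskip
The proof in~\cite{GH} is an induction on residues along the reflecting hyperplanes, and we
keep this plan. It rests on two facts: $V/W$ is an affine space (Chevalley), and stabilizers
of vectors are reflection groups (Steinberg). Both can fail when the characteristic~$p$
divides~$|W|$, already for $\Orth_{n}(\F_{q})$, see~\cite{KM,Br}. We use instead versions of
them which hold up to $p$-groups. These suffice, since in characteristic~$p$ a normal
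$p$-subgroup has no effect on invariants.

No classification is used for Theorem~A, nor for Theorem~B when~$k$ contains the eigenvalues of
the elements of~$W$. For Theorem~B over the remaining fields we need one group theoretic
statement, Lemma~\ref{SupplementLem}, which we deduce from the classification of irreducible
pseudo-reflection groups and a theorem of Muraleedaran and Taylor.

Section~\ref{PrelimSect} collects general facts on invariants. Section~\ref{QuotSect} contains
the auxiliary results on quotients by pseudo-reflection groups. Theorems~A and~B are proved in
Section~\ref{SplitSect}, and extended to Witt and Milnor--Witt $K$-theory invariants in
Section~\ref{WittSect}.

\begin{para}
\textbf{Notations.}
Throughout, $p$ is the characteristic exponent of~$k$; thus in characteristic zero a $p$-group
is trivial. The letter~$\ell$ denotes a prime different from~$p$. We write $\Fields_{k}$ for
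the category of finitely generated extensions of~$k$, and $\Gamma_{L}$ for the absolute Galois
group of a field~$L$. Homomorphisms out of~$\Gamma_{L}$ are continuous.

A \emph{pseudo-reflection} is a linear automorphism~$s$ of finite order such that $s-1$ has rank
one. It is either diagonalizable, and then called a \emph{homology}, or a transvection of
order~$p$. If a group~$G$ acts on a vector space, $G_{U}$ is the pointwise stabilizer of the
subspace~$U$.
\end{para}

\section{Preliminaries: Cycle modules, torsors and invariants}
\label{PrelimSect}

\begin{para}\label{CM}
\textbf{Cycle modules.}
Valuations are discrete and of geometric type over~$k$. For such a valuation~$v$ with
uniformizer~$t$ we have the residue map~$\partial_{v}$ and the specialization
map~$s_{v}^{t}$. Besides corestriction we use the following facts.

\begin{itemize}
\item[(C1)]
Let $K\subset K'$ be in~$\Fields_{k}$, $w$ a valuation of~$K'$, and $\alpha\in\M_{\ast}(K)$.
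If~$w$ extends a valuation~$v$ of~$K$ with ramification index~$e$, then
$\partial_{w}(\alpha_{K'})$ is the image of $e\,\partial_{v}(\alpha)$. If~$w$ is trivial on~$K$,
then $\partial_{w}(\alpha_{K'})=0$ and $s_{w}^{t}(\alpha_{K'})$ is the image of~$\alpha$.
These are the rules (R3a), (R3c) and (R3d) of~\cite{Ro}.

\item[(C2)]
The map $\M_{\ast}(L)\to\M_{\ast}(L(\mathbb{A}^{m}))$ is injective. Its image consists of the
elements with zero residue at all codimension one points of~$\mathbb{A}^{m}_{L}$
\cite[Props.~2.2 and~8.6]{Ro}.
\end{itemize}
\end{para}

\begin{para}\label{Twist}
\textbf{Torsors and twists.}
Let~$G$ be a finite group. A homomorphism $\rho:\Gamma_{L}\to G$ defines a $G$-torsor~$T_{\rho}$
over~$L$, and every torsor arises in this way. We write $a(\rho)$ for $a_{L}(T_{\rho})$.

If~$G$ acts on an affine $k$-variety~$Y$, the twist $Y^{\rho}=(Y\times T_{\rho})/G$ is a form
of~$Y$ over~$L$. Suppose that~$k[Y]$ is a polynomial algebra on generators of positive degree
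and that~$G$ respects the grading. Then $Y^{\rho}$ is an affine space over~$L$. Indeed, a minimal
set of homogeneous generators of $L[Y^{\rho}]$ stays minimal after a field extension, and is
therefore algebraically independent.

In the rest of this section~$a$ is an invariant of~$G$ with values in~$\M_{\ast}$. For a normal
subgroup~$N$ we say that~$a$ is \emph{inflated from} $G/N$ if it is the pull-back of an
invariant of~$G/N$.
\end{para}

The next lemma is essentially \cite[Thm.~3.5]{GH}, which goes back to Rost
\cite[Part~I, Thm.~11.1]{GMS}. We recall a standard argument which also covers inseparable
residue fields, compare Totaro's letter in \cite[Part~I, App.~C]{GMS}.

\begin{para}\label{SpLem}
\textbf{Lemma.}
{\it
\begin{itemize}
\item[(i)]
Let~$v$ be a valuation of $K\in\Fields_{k}$ with residue field~$\kappa$, and~$T$ a $G$-torsor
over its valuation ring. Then $\partial_{v}\,a(T_{K})=0$ and $s_{v}^{t}\,a(T_{K})=a(T_{\kappa})$.
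\item[(ii)]
Let~$T$ be a $G$-torsor over a dense open subset~$Z^{\circ}$ of an affine space~$Z$ over
$L\in\Fields_{k}$. If $a(T_{L(Z)})$ has zero residue at all codimension one points of~$Z$, then
$a(T_{z})$ is independent of $z\in Z^{\circ}(L)$.
\end{itemize}
}

\begin{proof}
(i) Let~$X$ be a faithful representation of~$G$ over~$k$. Then $(T\times X)/G$ is an affine space
over the valuation ring. Its special fibre defines a valuation~$w$ of a rational function
field~$K'$ over~$K$, whose residue field~$\kappa'$ is rational over~$\kappa$. The special fibre
dominates~$X/G$, so~$w$ is trivial on $k(X)^{G}$. Both $T_{K'}$ and $T_{\kappa'}$ come from the
torsor $k(X)/k(X)^{G}$. By~(C1) the two formulas hold for~$w$, and by (C1) and~(C2) they
follow for~$v$.

(ii) By~(C2), $a(T_{L(Z)})$ is the image of some $c\in\M_{\ast}(L)$. Applying (i) and~(C1) along a
flag of affine subspaces through~$z$ gives $a(T_{z})=c$.
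\end{proof}
\end{para}

\begin{para}\label{ResidueLem}
\textbf{Lemma.}
{\it
Let $I\trianglelefteq N\subset G$ be subgroups such that $\Res_{G}^{N}(a)$ is inflated
from~$N/I$. Let~$v$ be a valuation of $K\in\Fields_{k}$. If $\rho:\Gamma_{K}\to G$ maps a
decomposition group of~$v$ into~$N$ and its inertia subgroup into~$I$, then
$\partial_{v}\,a(\rho)=0$.
}

\begin{proof}
Consider the decomposition field in the finite Galois extension cut out by~$\rho$. Its
valuation has ramification index one over~$v$ and the same residue field, so by~(C1) we may
replace~$K$ by it. Then~$\rho$ has values in~$N$, and the induced $N/I$-torsor extends to the
valuation ring. Apply Lemma~\ref{SpLem}~(i).
\end{proof}
\end{para}

\begin{para}\label{pLem}
\textbf{Lemma.}
{\it
\begin{itemize}
\item[(i)]
If~$a$ vanishes on a subgroup~$G'$, then $[G:G']\cdot a=0$.
\item[(ii)]
Let~$P$ be a normal $p$-subgroup of~$G$. Then every homomorphism $\Gamma_{L}\to G/P$ with
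$L\supset k$ lifts to~$G$, and~$a$ is inflated from~$G/P$.
\item[(iii)]
If~$a$ vanishes on the trivial subgroup, it is annihilated by an integer prime to~$p$.
\end{itemize}
}

\begin{proof}
(i) A $G$-torsor~$T$ is induced from~$G'$ over the \'etale scheme $T/G'$, which has degree
$[G:G']$. Apply corestriction.

(ii) Let $p>1$. The lifting property holds because $\mathrm{cd}_{p}(\Gamma_{L})\leq 1$
\cite[I.3.4 and II.2.2]{Se2}. For the second claim we may assume by induction that~$P$ is
elementary abelian, and it suffices to show that $a(\rho)=a(\rho')$ if~$\rho$ and~$\rho'$ agree
modulo~$P$. In this case $T_{\rho'}$ is obtained from $T_{\rho}$ by twisting with a
$P^{\rho}$-torsor. The Artin--Schreier isogeny of the vector group
$\mathbf{P}=P\otimes_{\F_{p}}\mathbb{G}_{a}$ is $G$-equivariant with kernel~$P$. As
$\HH^{1}(L,\mathbf{P}^{\rho})=0$, every $P^{\rho}$-torsor is a fibre of the twisted isogeny. So
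there is a $G$-torsor over the affine space~$\mathbf{P}^{\rho}$ which has both $T_{\rho}$
and~$T_{\rho'}$ as fibres at $L$-points. Apply Lemma~\ref{SpLem}.

(iii) By~(ii) the invariant vanishes on a Sylow $p$-subgroup. Apply~(i).
\end{proof}
\end{para}

\section{Quotients by pseudo-reflection groups}
\label{QuotSect}

In this section a finite group~$G$ acts linearly on a finite dimensional $k$-vector space~$X$,
and~$R$ is a normal subgroup which acts faithfully and is generated by pseudo-reflections. We
put $S=k[X]$ and denote by $X^{\circ}\subset X$ the open set on which~$R$ acts freely.

We begin with our replacement for Chevalley's theorem. Step~2 of its proof is in the spirit
of the divided difference methods of Demazure~\cite{De} and Kac--Peterson~\cite{KP}. Step~3
adapts the usual proof of Serre's homological criterion for regularity.

\begin{para}\label{ModelProp}
\textbf{Proposition.}
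{\it
There are polynomial $k$-algebras $A$ and~$B$ on finitely many generators of positive degree,
graded inclusions $S\subset A$ and $S^{R}\subset B\subset A$, a finite group~$\tilde{G}$ acting
on the graded algebra~$A$, and homomorphisms $\pi,\pi':\tilde{G}\to G$, such that:
\begin{itemize}
\item[(a)]
$A$ is a graded polynomial algebra over~$S$ and a free module over~$B$;
\item[(b)]
$(\pi,\pi')$ maps~$\tilde{G}$ onto $G\times_{G/R}G$, and its kernel is a $p$-group;
\item[(c)]
$\tilde{G}$ preserves $S$ and~$B$, it acts on~$S$ through~$\pi'$ and the given action of~$G$,
and its action on~$B$ factors through~$\pi$;
\item[(d)]
if an element of $\Ker\pi$ fixes a geometric point of~$X$, it acts on the fibre of
$\Spec A\to X$ over this point by an automorphism of $p$-power order.
\end{itemize}
}

\begin{proof}
If $p=1$ we take $A=S$, $B=S^{R}$ and $\tilde{G}=G\times_{G/R}G$, using Chevalley's theorem
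\cite[V, \S5, Thm.~3]{Bou}. Let $p>1$.

\smallskip\noindent
\emph{Step 1: adjoining variables.}
Let~$\mathcal{J}$ be the set of subgroups of~$R$ generated by a single pseudo-reflection, and~$F$
the free product of the groups $J\in\mathcal{J}$. The group~$G$ acts on~$F$ by conjugating the
factors, and $F\rtimes G$ acts on~$S$. For each~$J$ choose a linear form~$y_{J}$ not fixed
by~$J$. The fixed linear forms have codimension one, so $S=S^{J}[y_{J}]$. As~$y_{J}$ satisfies
a monic equation over~$S^{J}$ whose degree~$|J|$ is the rank of~$S$ over~$S^{J}$, the
powers $y_{J}^{i}$, $0\leq i<|J|$, are a basis of~$S$ over~$S^{J}$.

We define graded algebras $S=A^{(0)}\subset A^{(1)}\subset\cdots$ with actions of $F\rtimes G$.
Given $A^{(d-1)}$, let
$$
Q_{d}=\bigoplus_{J\in\mathcal{J}}A^{(d-1)}_{d},\qquad
A^{(d)}=A^{(d-1)}\otimes_{k}\Sym(Q_{d}),
$$
where the subscript on $A^{(d-1)}$ denotes the homogeneous part of degree~$d$. For
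$q=(q_{J})\in Q_{d}$ write~$x(q)$ for the corresponding new generator, and give it degree~$d$.
Put
$$
s\cdot x(q)=x(q)+s\,q_{J}-q_{J}\quad(s\in J),\qquad g\cdot x(q)=x(gq)\quad(g\in G),
$$
where $(gq)_{gJg^{-1}}=g\,q_{J}$. The first formula says that~$J$ fixes all $x(q)-q_{J}$, so it
defines an action of~$J$. Conjugating it by~$g$ gives the formula for $gJg^{-1}$, so
$F\rtimes G$ acts on~$A^{(d)}$.

Let $\mathcal{A}=\bigcup_{d}A^{(d)}$ and $\mathcal{B}=\mathcal{A}^{F}$. Their homogeneous parts
are finite dimensional. For each~$J$ the algebra~$\mathcal{A}$ is a polynomial algebra over~$S$
on variables fixed by~$J$. Hence
\begin{equation}\label{BasisEq}
\mathcal{A}=\bigoplus_{0\leq i<|J|}\mathcal{A}^{J}\,y_{J}^{i}.
\end{equation}
We have $x(q)\equiv q_{J}$ modulo~$\mathcal{A}^{J}$. Therefore each class of degree~$d\geq 1$ in
$\mathcal{A}/\mathcal{A}^{J}$ has a representative $q_{J}\in A^{(d-1)}_{d}$, and if one such
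class is given for every~$J$, then $x(q)$ represents all of them at once. We obtain an exact
sequence of graded $\mathcal{B}$-modules
\begin{equation}\label{ExactEq}
0\longrightarrow\mathcal{B}\longrightarrow\mathcal{A}\longrightarrow
\bigoplus_{J\in\mathcal{J}}\mathcal{A}/\mathcal{A}^{J}\longrightarrow 0.
\end{equation}

\smallskip\noindent
\emph{Step 2: $\mathcal{A}$ is free over~$\mathcal{B}$.}
Write $\tau(N)=\Tor_{1}^{\mathcal{B}}(k,N)$. Suppose that $\tau(\mathcal{A})$ vanishes in
degrees~$<m$, as it does for $m=0$. By~\eqref{BasisEq} the same is true of its direct summand
$\tau(\mathcal{A}^{J})$. Again by~\eqref{BasisEq}, $\mathcal{A}/\mathcal{A}^{J}$ is a sum of
copies of~$\mathcal{A}^{J}$ with degrees raised by at least one. So
$\tau(\mathcal{A}/\mathcal{A}^{J})$ vanishes in degrees~$\leq m$. By~\eqref{ExactEq},
$\tau(\mathcal{A})$ embeds in $\bigoplus_{J}\tau(\mathcal{A}/\mathcal{A}^{J})$, so it vanishes
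in degree~$m$ too. Thus $\tau(\mathcal{A})=0$, and the graded module~$\mathcal{A}$ is free.

\smallskip\noindent
\emph{Step 3: $\mathcal{B}$ is a polynomial algebra.}
Call a graded module~$N$ over a connected graded $k$-algebra~$\mathcal{C}$ \emph{bounded} if
$\Tor_{j}^{\mathcal{C}}(k,N)=0$ for $j\gg 0$. We use two remarks. First, for a flat extension
$\mathcal{C}\to\mathcal{C}'$ of such algebras, $N$ is bounded if and only if
$\mathcal{C}'\otimes_{\mathcal{C}}N$ is, since the Tor groups agree. Second, let~$\mm$ be the
augmentation ideal of~$\mathcal{C}$ and $b\in\mm\setminus\mm^{2}$ a homogeneous non zero
divisor. Then a $\mathcal{C}/b$-module~$N$ which is bounded over~$\mathcal{C}$ is bounded
over~$\mathcal{C}/b$. Indeed, for $j\geq 1$ we have
$$
\Tor_{j+1}^{\mathcal{C}}(k,N)=\Tor_{j}^{\mathcal{C}}(\mm,N)=
\Tor_{j}^{\mathcal{C}/b}(\mm/b\mm,N),
$$
and the map $k\to\mm/b\mm$, $1\mapsto b$, is split by any linear form on $\mm/\mm^{2}$ with
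value~$1$ at~$b$.

Let $b_{1},b_{2},\ldots$ be a minimal set of homogeneous generators of~$\mathcal{B}$, and
$\mathcal{B}^{[m]}=\mathcal{B}/(b_{1},\ldots,b_{m})$. We show by induction on~$m\geq 0$ that
$b_{m+1}$ is a non zero divisor of~$\mathcal{B}^{[m]}$. Choose~$d$ with
$b_{1},\ldots,b_{m+1}\in A^{(d)}$. By Hilbert's syzygy theorem
$A^{(d)}/(b_{1},\ldots,b_{m+1})$ is bounded over~$A^{(d)}$. The first remark, applied to
$A^{(d)}\subset\mathcal{A}\supset\mathcal{B}$, shows that $\mathcal{B}^{[m+1]}$ is bounded
over~$\mathcal{B}$. By the induction hypothesis and the second remark, used~$m$ times, it is
bounded over~$\mathcal{B}^{[m]}$. Now consider the faithfully flat extensions
$$
\mathcal{C}:=A^{(d)}/(b_{1},\ldots,b_{m})\ \subset\ \mathcal{A}/(b_{1},\ldots,b_{m})\ \supset\
\mathcal{B}^{[m]}.
$$
They show that $b_{m+1}\neq 0$ in~$\mathcal{C}$ and that $\mathcal{C}/b_{m+1}$ is bounded. So
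this module has a finite free resolution over the noetherian ring~$\mathcal{C}$. By a theorem
of Auslander and Buchsbaum, the annihilator of such a module is zero or contains a non zero
divisor \cite[Thm.~19.8]{Ma}. Hence $b_{m+1}$ is a non zero divisor of~$\mathcal{C}$, and by
faithful flatness also of~$\mathcal{B}^{[m]}$.

It follows that~$\mathcal{B}$ has Hilbert series $\prod_{i}(1-t^{\deg b_{i}})^{-1}$, so the
$b_{i}$ are algebraically independent.

\smallskip\noindent
\emph{Step 4: truncation.}
Choose~$d$ such that~$S^{R}$ is generated in degrees~$\leq d$. Let $A=A^{(d)}$, and let~$B$ be
generated by the elements of~$\mathcal{B}$ of degree~$\leq d$. Then~$B$ is a $G$-stable
polynomial algebra with $S^{R}\subset B\subset A$. By Steps 2 and~3, $\mathcal{A}$ is free
over~$B$, and so is its graded direct summand~$A$. This proves~(a).

Let~$\tilde{R}$ be the image of~$F$ in the automorphism group of~$A$. An element of~$F$ acting
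trivially on~$A^{(i-1)}$ acts on~$A^{(i)}$ by translating the new variables by elements
of~$A^{(i-1)}$. Such translations form an $\F_{p}$-vector space. Subgroups of finite index
in~$F$ are finitely generated, so induction on~$i$ shows that~$\tilde{R}$ is an extension
of~$R$ by a finite $p$-group. Write $f\mapsto\bar{f}$ for the map $\tilde{R}\to R$, and put
$$
\tilde{G}=\tilde{R}\rtimes G,\qquad\pi(f,g)=g,\qquad\pi'(f,g)=\bar{f}g.
$$
Then (b) and~(c) hold. Finally, an automorphism as in~(d) adds to each coordinate~$x(q)$ a
polynomial in the coordinates of smaller degree, so its order divides~$p^{d}$.
\end{proof}
\end{para}

\begin{para}\label{Geometry}
\textbf{The associated varieties.}
Put $E=\Spec A$ and $Z=\Spec B$. We have a commutative square of surjective morphisms
$$
\begin{array}{ccc}
E & \longrightarrow & X\\
\downarrow & & \downarrow\\
Z & \longrightarrow & X/R.
\end{array}
$$
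The two maps out of~$E$ are faithfully flat and $X\to X/R$ is finite. Hence, over any extension
of~$k$:
\begin{itemize}
\item[$(\ast)$]
the preimage in~$Z$ of a closed subset of~$X/R$ of codimension~$\geq 2$ has
codimension~$\geq 2$.
\end{itemize}

For a field $L\supset k$ and a homomorphism $\delta:\Gamma_{L}\to G/R$, the group~$G$ acts freely
on $X^{\circ}\times T_{\delta}$. This gives a $G$-torsor
$$
\mathcal{T}_{\delta}:\quad X^{\circ}\times T_{\delta}\longrightarrow(X^{\circ}/R)^{\delta}.
$$
Its fibre at an $L$-point is the torsor of some lift $\Gamma_{L}\to G$ of~$\delta$. Conversely,
if~$\rho$ lifts~$\delta$, then the fibre at the image of any point of $(X^{\circ})^{\rho}(L)$
is~$T_{\rho}$, because such a point is an equivariant map $T_{\rho}\to X^{\circ}$.
\end{para}

Our replacement for Steinberg's theorem uses purity of the branch locus, as in Serre's
note~\cite{Se1}.

\begin{para}\label{SteinbergLem}
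\textbf{Lemma.}
{\it
Let $U\subset X$ be a subspace, $P=R_{U}$, and~$P_{0}$ the subgroup generated by the
pseudo-reflections in~$P$. Then $P/P_{0}$ is a $p$-group.
}

\begin{proof}
We may assume~$k$ algebraically closed, so that~$P$ is the stabilizer of a vector $u\in U$. Choose
$e\in E(k)$ above~$u$, with image $z\in Z$. Let $\OO$, $\OO_{E}$, $\OO_{Z}$ be the completed
local rings at $u$, $e$, $z$. They are regular, and~$\OO_{E}$ is faithfully flat over the other
two. The completed local ring of~$X/R$ at the image of~$u$ is~$\OO^{P}$, so
$\OO^{P}\subset\OO_{Z}$.

Outside the fixed spaces of codimension~$\geq 2$ of elements of~$P$, all inertia groups of~$P$
lie in~$P_{0}$. Therefore $\OO^{P}\subset\OO^{P_{0}}$ is \'etale outside codimension two. By the
flatness argument used for~$(\ast)$, so is its base change to~$\OO_{Z}$. By purity
\cite[X, Cor.~3.3]{SGA1}, and since~$\OO_{Z}$ is strictly henselian, this base change splits
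over $\Frac(\OO_{Z})$. Thus $\Frac(\OO^{P_{0}})$ embeds in $\Frac(\OO_{Z})$ over
$\Frac(\OO^{P})$. Being a Galois extension of the latter field, it has only one possible image
in $\Frac(\OO_{E})$. Hence $\OO^{P_{0}}\subset\Frac(\OO_{Z})$.

Let $g\in P$. By~\ref{ModelProp}~(b) there is $f\in\Ker\pi$ with $\pi'(f)=g$, and
by~\ref{ModelProp}~(d) some power $f^{p^{m}}$ fixes~$e$. This power acts on~$\OO_{E}$ and is
trivial on~$\OO_{Z}$, hence on~$\OO^{P_{0}}$. So $g^{p^{m}}\in P_{0}$.
\end{proof}
\end{para}

The next result replaces the appeal to homotopy invariance on $V/W$ in~\cite{GH}.

\begin{para}\label{DescentThm}
\textbf{Theorem.}
{\it
Let~$a$ be an invariant of~$G$. Assume that for each hyperplane $H\subset X$ with $R_{H}\neq 1$
the restriction of~$a$ to $N_{H}=\{g\in G\mid gH=H\}$ is inflated from $N_{H}/R_{H}$. Then
$a(\rho)=a(\rho')$ for all $L\in\Fields_{k}$ and all $\rho,\rho':\Gamma_{L}\to G$ which agree
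modulo~$R$.
}

\begin{proof}
By~(C2) we may assume~$L$ infinite. Fix~$\rho$, let $\delta:\Gamma_{L}\to G/R$ be its reduction,
and put $Y=(X/R)^{\delta}=(X\times T_{\delta})/G$. This is a normal integral $L$-variety. Let
$\alpha\in\M_{\ast}(L(Y))$ be the value of~$a$ on the generic fibre of~$\mathcal{T}_{\delta}$.

The inertia group of a codimension one point of $X\times T_{\delta}$ lies in~$R$, since $G/R$
acts freely on~$T_{\delta}$. If it is not trivial, the point is a generic point of some
$H\times T_{\delta}$, its inertia group is~$R_{H}$, and its decomposition group lies in~$N_{H}$.
By Lemma~\ref{ResidueLem}, $\alpha$ has zero residue at all codimension one points of~$Y$.

By~\ref{ModelProp}~(c) the group~$G$ acts on~$Z$, and we get a dominant morphism $Z^{\rho}\to Y$
from an affine space. By~$(\ast)$ it sends points of codimension one to points of codimension
at most one. So by~(C1) the pull-back of~$\alpha$ has no residues on~$Z^{\rho}$. By
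Lemma~\ref{SpLem}~(ii) there is $c\in\M_{\ast}(L)$ such that~$a$ has the value~$c$ on the fibre
of~$\mathcal{T}_{\delta}$ at every point of $(X^{\circ}/R)^{\delta}$ in the image
of~$Z^{\rho}(L)$.

Now let~$\rho'$ be any lift of~$\delta$. By~\ref{ModelProp}~(b) and Lemma~\ref{pLem}~(ii) there is
$\sigma:\Gamma_{L}\to\tilde{G}$ with $\pi\sigma=\rho$ and $\pi'\sigma=\rho'$. Twisting the square
of~\ref{Geometry} by~$\sigma$ gives $Y$-morphisms
$$
Z^{\rho}\longleftarrow E^{\sigma}\longrightarrow X^{\rho'}.
$$
The affine space~$E^{\sigma}$ has an $L$-point whose image~$y$ lies in $(X^{\circ}/R)^{\delta}$.
Since~$y$ comes from $(X^{\circ})^{\rho'}(L)$, the fibre of~$\mathcal{T}_{\delta}$ at~$y$
is~$T_{\rho'}$. Since~$y$ also comes from $Z^{\rho}(L)$, we get $a(\rho')=c$. This applies in
particular to $\rho'=\rho$.
\end{proof}
\end{para}

The last lemma of this section is not needed for Theorem~A.

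\begin{para}\label{AbelianLem}
\textbf{Lemma.}
{\it
If $G/R$ is an abelian $\ell$-group, then $G=RD$ for an abelian $\ell$-subgroup~$D$.
}

\begin{proof}
We may assume~$k$ algebraically closed. Let~$Q$ be a Sylow $\ell$-subgroup of~$G$ and
$Q_{0}=Q\cap R$. By Maschke's theorem~$Q$ acts linearly on~$Z$ in suitable homogeneous
coordinates. So the fixed locus~$Z_{0}$ of~$Q_{0}$ is a linear representation of $Q/Q_{0}=G/R$.

We claim that $Z_{0}\to X/R$ is surjective. By~\ref{ModelProp}~(b) there is an $\ell$-subgroup
$Q_{1}\subset\Ker\pi'$ with $\pi(Q_{1})=Q_{0}$. It acts trivially on~$S$. By Maschke's theorem we
can choose the homogeneous polynomial generators of~$A$ over~$S$ so that they span a
$Q_{1}$-stable subspace. Their zero locus is a section of $E\to X$ fixed pointwise by~$Q_{1}$.
It maps into~$Z_{0}$, which proves the claim.

Let $L=k((t_{1}))\cdots((t_{r}))$. The group~$\Gamma_{L}$ is an extension of
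$\prod_{\ell'\neq p}\Z_{\ell'}^{r}$ by a pro-$p$-group. For large~$r$ there is thus a surjection
$\delta:\Gamma_{L}\to G/R$. The affine space $Z_{0}^{\delta}$ dominates $(X/R)^{\delta}$, so
$(X^{\circ}/R)^{\delta}$ has an $L$-point. By~\ref{Geometry}, $\delta$ lifts to~$G$. Take for~$D$
the image of a Sylow pro-$\ell$-subgroup of~$\Gamma_{L}$ under a lift.
\end{proof}
\end{para}

\section{The splitting principle}
\label{SplitSect}

Let $W\subset\GL(V)$ be a finite group generated by pseudo-reflections over~$k$.

\begin{para}\label{Centralizers}
\textbf{Centralizers of commuting homologies.}
Let $\Lambda\subset W$ be an abelian subgroup generated by homologies; we allow $\Lambda=1$. A
homology~$s$ determines the projection onto the line $(s-1)V$ along its fixed hyperplane. For
commuting homologies these projections are equal or have product zero. Hence
$$
V=U\oplus X,\qquad U=U_{1}\oplus\cdots\oplus U_{r},\qquad X=V^{\Lambda},
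$$
where the~$U_{i}$ are the distinct lines of the homologies in~$\Lambda$. The centralizer
$C=C(\Lambda)$ of~$\Lambda$ in~$W$ consists of the elements preserving~$X$ and each~$U_{i}$. Its
action on~$U$ is a homomorphism
$$
\chi:C\longrightarrow(k^{\times})^{r}.
$$
Let~$R$ be the subgroup generated by the pseudo-reflections in $\Ker\chi$. It is normal in~$C$
and faithful on~$X$, so Section~\ref{QuotSect} applies to $C$, $R$ and~$X$.
\end{para}

\begin{para}\label{KerLem}
\textbf{Lemma.}
{\it
The quotient $(\Ker\chi)/R$ is a $p$-group.
}

\begin{proof}
Let~$P$ be the kernel of $W_{U}\to\GL(V/U)$. It is a $p$-group normalized by~$\Lambda$, and it
contains all commutators $[w,\lambda]$ with $w\in W_{U}$, $\lambda\in\Lambda$. For $w\in W_{U}$
the group $w\Lambda w^{-1}$ is therefore a complement to~$P$ in~$P\Lambda$. By the
Schur--Zassenhaus theorem there is $u\in P$ such that $uw$ normalizes~$\Lambda$. Then
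$[uw,\Lambda]\subset P\cap\Lambda=1$, so $uw\in\Ker\chi$. Hence $W_{U}=P\rtimes\Ker\chi$.

The projection $W_{U}\to\Ker\chi$ preserves the action on $V/U\simeq X$, so it sends a
pseudo-reflection to a pseudo-reflection or to~$1$. Now apply Lemma~\ref{SteinbergLem} to~$W$
and $U\subset V$.
\end{proof}
\end{para}

\begin{para}
\textbf{Definition.}
An \emph{$\ell$-supplement} for~$\Lambda$ is an $\ell$-subgroup $D\subset C(\Lambda)$, diagonalizable
over~$k$, such that $\chi(D)$ is the $\ell$-primary part of $\chi(C(\Lambda))$.
\end{para}

\begin{para}\label{MainProp}
\textbf{Proposition.}
{\it
Let~$a$ be an invariant of~$W$ with values in a cycle module over~$k$. Assume that for
every~$\Lambda$ as in~\ref{Centralizers} and every prime $\ell\neq p$ there is an
$\ell$-supplement for~$\Lambda$ on which~$a$ vanishes. Then $a=0$.
}

\begin{proof}
By Lemma~\ref{pLem}~(iii), $a$ is annihilated by an integer prime to~$p$. Its primary components
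are multiples of~$a$, so we may assume that~$a$ is annihilated by a power of some $\ell\neq p$.
We show by descending induction on~$|\Lambda|$ that~$a$ vanishes on $C=C(\Lambda)$. The case
$\Lambda=1$ is the proposition.

We first check the hypothesis of Theorem~\ref{DescentThm} for $\Res_{W}^{C}(a)$. Let $H\subset X$
be a hyperplane with $R_{H}\neq 1$, and~$N_{H}$ its stabilizer in~$C$. The kernel~$P$ of the
determinant on~$R_{H}$ is a normal $p$-subgroup of~$N_{H}$, and $R_{H}=P\rtimes\langle s\rangle$
with~$s$ of order prime to~$p$. There are two cases.

\begin{itemize}
\item[(a)]
$s=1$. Then every invariant of~$N_{H}$ is inflated from $N_{H}/R_{H}$ by Lemma~\ref{pLem}~(ii).

\item[(b)]
$s\neq 1$. Then~$s$ is a homology of~$V$ which commutes with~$\Lambda$ and is not trivial on~$X$.
So $\Lambda'=\langle\Lambda,s\rangle$ is larger than~$\Lambda$, and~$a$ vanishes on
$C(\Lambda')\subset N_{H}$ by induction. All complements to~$P$ in~$R_{H}$ are conjugate under~$P$.
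Moreover, an element normalizing~$\langle s\rangle$ centralizes it, since the determinant is
injective on~$\langle s\rangle$. Hence $N_{H}=P\cdot C(\Lambda')$. The index of $C(\Lambda')$
in~$N_{H}$ is thus a power of~$p$, and~$a$ vanishes on~$N_{H}$ by Lemma~\ref{pLem}~(i).
\end{itemize}

By Theorem~\ref{DescentThm}, the value of~$a$ on $\rho:\Gamma_{L}\to C$ therefore depends only
on~$\rho$ modulo~$R$.

Let~$D$ be an $\ell$-supplement for~$\Lambda$ on which~$a$ vanishes, and~$m$ its exponent. As~$D$ is
diagonalizable, $k$ contains a primitive $m$th root of unity. On finite abelian groups of
exponent dividing~$m$, Kummer theory then identifies $\Hom(\Gamma_{L},-)$ with the right exact
functor $L^{\times}\otimes_{\Z}-$. So each homomorphism from~$\Gamma_{L}$ to
$RD/R=D/(D\cap R)$ lifts to~$D$. Consequently every $\rho:\Gamma_{L}\to RD$ agrees modulo~$R$
with a homomorphism into~$D$, and~$a$ vanishes on~$RD$.

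By Lemma~\ref{KerLem} the index of~$RD$ in~$C$ is prime to~$\ell$. Hence~$a$ vanishes on~$C$ by
Lemma~\ref{pLem}~(i).
\end{proof}
\end{para}

In Theorems~A and~B only the ``if'' part needs proof.

\begin{para}\label{ProofA}
\textbf{Proof of Theorem A.}
Let $W\subset\Orth(V,b)$. The line of a homology in~$W$ is orthogonal to its fixed hyperplane,
and is therefore anisotropic since~$b$ is regular. An isometry preserving an anisotropic line
acts on it by~$\pm 1$. So the homologies in~$W$ are its reflections, each~$\Lambda$ is an elementary
abelian $2$-group generated by reflections, and
$$
\chi(C(\Lambda))=\{\pm 1\}^{r}=\chi(\Lambda).
$$
Thus~$\Lambda$ itself is a $2$-supplement, and the trivial group is an $\ell$-supplement for
odd~$\ell$. Apply Proposition~\ref{MainProp}.\qed
\end{para}

\begin{para}
\textbf{Corollary.}
{\it
If~$W$ is generated by transvections, then every invariant of~$W$ with values in a cycle module
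over~$k$ is constant. This applies in particular to finite groups generated by reflections of a
quadratic form in characteristic~$2$.
}

\begin{proof}
The group $W\subset\SL(V)$ contains no homology, so only $\Lambda=1$ occurs. Subtract from the
invariant its value on the trivial torsor and apply Proposition~\ref{MainProp}.
\end{proof}
\end{para}

\begin{para}
\textbf{Proof of Theorem B if $k$ contains all eigenvalues of elements of $W$.}
Given $\Lambda$ and~$\ell$, let~$Q$ be a Sylow $\ell$-subgroup of~$C(\Lambda)$. By Lemma~\ref{KerLem}
we have $RQ/R\simeq\chi(Q)$, which is abelian. Lemma~\ref{AbelianLem} gives an abelian
$\ell$-group~$D$ with $RD=RQ$. It is diagonalizable over~$k$ by assumption, hence an
$\ell$-supplement. Apply Proposition~\ref{MainProp}.\qed
\end{para}

\begin{para}\label{Classification}
\textbf{Two results from the literature.}
To find supplements over an arbitrary field we use the classification of irreducible
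pseudo-reflection groups by Kantor, Wagner, and Zalesski\u{\i}--Sere\v{z}kin
\cite{Ka,Wa1,Wa2,ZS}, which is collected in~\cite{KM}. The following coarse form is enough. Let
$W\subset\GL_{n}(\bar{k})$, $n\geq 3$, be a finite irreducible group generated by
pseudo-reflections. Then up to conjugacy one of the following holds, where~$q$ denotes a power
of the characteristic.
\begin{itemize}
\item[(1)]
$W$ preserves a regular bilinear form. This covers the orthogonal, symplectic and symmetric
groups.
\item[(2)]
$\SL_{n}(q)\subset W\subset\GL_{n}(q)$ or $\SU_{n}(q)\subset W\subset\GU_{n}(q)$.
\item[(3)]
$W$ is the image of a complex reflection group $\hat{W}\subset\GL_{n}(\CC)$ under reduction
modulo~$p$. This covers the monomial groups. We include here the case $p=1$, with $\hat{W}=W$.
\item[(4)]
$W$ is $3\cdot\mathfrak{A}_{7}\times 2\subset\GU_{3}(5)$ or
$4\cdot\mathrm{PSL}_{3}(4){:}2\subset\GU_{4}(3)$. In both cases~$W$ contains the
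centre~$\mu_{q+1}$ of $\GU_{n}(q)$.
\end{itemize}
We also use the theorem of Muraleedaran and Taylor~\cite{MT}: in a finite complex reflection
group, the pointwise stabilizer of a subspace has a complement in its normalizer.
\end{para}

\begin{para}\label{SupplementLem}
\textbf{Lemma.}
{\it
If~$V$ is irreducible, then $\ell$-supplements exist for all $\Lambda$ and all $\ell\neq p$.
}

\begin{proof}
Let~$T$ be the $\ell$-primary part of~$\chi(C)$. If $r=0$ take $D=1$. If $\dim X\leq 1$ then~$C$
is diagonal, and we take its $\ell$-primary part. So let $r\geq 1$ and $\dim X\geq 2$.

The division algebra $\mathrm{End}_{W}(V)$ preserves the line~$U_{1}$ and hence equals~$k$.
So~$V$ is absolutely irreducible and~\ref{Classification} applies. Note that a subgroup of~$C$
which~$\chi$ maps isomorphically onto~$T$ is diagonalizable over~$k$: it is abelian, and~$k$
contains a root of unity whose order is the exponent of $T\subset(k^{\times})^{r}$.

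\emph{Case (1).} As in~\ref{ProofA} we have $\chi(C)=\chi(\Lambda)$. Take the $\ell$-primary part
of~$\Lambda$.

\emph{Case (2).} The spaces $U_{i}$ and~$X$ are defined over~$\F_{q}$, respectively~$\F_{q^{2}}$.
In the unitary case they are mutually orthogonal. Write $X=U_{0}\oplus X'$ over the same field,
with~$U_{0}$ a line and with the sum orthogonal in the unitary case. Let
$(t_{1},\ldots,t_{r})\in T$ act by~$t_{i}$ on~$U_{i}$, by $(t_{1}\cdots t_{r})^{-1}$ on~$U_{0}$, and
trivially on~$X'$. These maps lie in $\SL_{n}(q)$, respectively $\SU_{n}(q)$. They form a
subgroup of~$C$ mapped isomorphically onto~$T$.

\emph{Case (3).} The kernel of $\hat{W}\to W$ is a $p$-group. Let~$Q$ be a Sylow $\ell$-subgroup
of~$C$. The group $\Lambda Q$ has order prime to~$p$, so it lifts isomorphically to a subgroup
$\hat{\Lambda}\hat{Q}$ of~$\hat{W}$, whose character is the Brauer character of~$\Lambda Q$ on~$V$.
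It follows that~$\hat{\Lambda}$ is generated by commuting homologies, and that~$\hat{Q}$ acts on
the sum~$\hat{U}$ of their lines through a group isomorphic to~$T$.

The group $P=\hat{W}_{\hat{U}}$ is normalized by~$\hat{Q}$. It preserves the orthogonal complement
of~$\hat{U}$ for an invariant hermitian inner product, so it centralizes~$\hat{\Lambda}$.
By~\cite{MT} it has a complement in its normalizer, hence a complement~$\hat{D}$ in~$P\hat{Q}$.
Then $\hat{D}\simeq T$ centralizes~$\hat{\Lambda}$ and is faithful on~$\hat{U}$. Comparing
characters on $\hat{\Lambda}\hat{D}$ shows that its image $D\subset C$ is faithful on~$U$. As
$|D|=|T|$, the map~$\chi$ takes~$D$ isomorphically onto~$T$.

\emph{Case (4).} Here $r\leq 2$ and $\chi(C)\subset\mu_{q+1}^{r}$. If $r=1$ take the $\ell$-primary
part of the group of scalars~$\mu_{q+1}$. If $r=2$ then $n=4$ and $q=3$, and~$T$ is generated by
the images of these scalars and of one further element $g\in C$ of $\ell$-power order. On~$X$
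the element~$g$ is a semisimple element of $\GU_{2}(3)$, so all its eigenvalues lie in~$\F_{9}$.
We have $\F_{9}\subset k$ because~$W$ contains a scalar of order~$4$. Hence~$g$ and the scalars
of $\ell$-power order generate an $\ell$-supplement.
\end{proof}
\end{para}

\begin{para}
\textbf{Proof of Theorem B in general.}
Let $V_{1},\ldots,V_{m}$ be the composition factors of~$V$, and~$W_{j}$ the image of~$W$
in~$\GL(V_{j})$. A pseudo-reflection acts non trivially on at most one~$V_{j}$, and there as a
pseudo-reflection. So each~$W_{j}$ is generated by pseudo-reflections, and
$W\to W_{1}\times\cdots\times W_{m}$ is onto. Its kernel is a $p$-group.

Let~$a$ vanish on the diagonalizable subgroups of~$W$. By Lemma~\ref{pLem}~(ii) it is inflated
from an invariant~$\bar{a}$ of $\prod_{j}W_{j}$. If $D_{j}\subset W_{j}$ are diagonalizable
over~$k$, then by Schur--Zassenhaus $\prod_{j}D_{j}$ lifts isomorphically to a subgroup of~$W$.
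This subgroup has the same eigenvalues, so it is diagonalizable over~$k$. Hence~$\bar{a}$
vanishes on $\prod_{j}D_{j}$.

An $\ell$-supplement over~$k$ remains one over every $L\in\Fields_{k}$. By
Lemma~\ref{SupplementLem} and Proposition~\ref{MainProp}, the subgroups~$D_{j}$ therefore detect
the invariants of~$W_{j}$ over every such~$L$. Fixing torsors over~$L$ in all factors but the
$j$th turns~$\bar{a}$ into an invariant of~$W_{j}$ over~$L$. So we can replace~$D_{j}$ by~$W_{j}$,
one factor at a time, and obtain $\bar{a}=0$.\qed
\end{para}

\begin{para}\label{Remarks}
\textbf{Remarks.}
\begin{itemize}
\item[(i)]
In Theorem~B the abelian subgroups generated by pseudo-reflections do not suffice. Let $k=\CC$
and let $W=G(4,4,3)$ be the group of monomial $3\times 3$ matrices whose non zero entries lie
in~$\mu_{4}$ and have product~$1$. Squaring the entries is a homomorphism $\theta:W\to\Orth_{3}$.
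Let $a(\rho)\in\HH^{2}(L,\Z/2)$ be the second Stiefel--Whitney class of the quadratic form
defined by~$\theta\rho$. On torsors under the diagonal subgroup we obtain the form
$\langle t_{1},t_{2},t_{1}t_{2}\rangle$ over $\CC(t_{1},t_{2})$, whose class is
$(t_{1})\cup(t_{2})\neq 0$.

The pseudo-reflections of~$W$ exchange two coordinates, with entries $\zeta,\zeta^{-1}$, and fix
the third. Two of them commute only if they exchange the same coordinates and their
parameters~$\zeta$ agree up to sign. So~$\theta$ maps an abelian subgroup generated by
pseudo-reflections into a group generated by one reflection. The resulting forms are
$\langle t,1,1\rangle$, and~$a$ vanishes on the subgroup. This answers the question
of~\cite[Rem.~4.11~(ii)]{GH} in the negative.

\item[(ii)]
In Theorem~A the base field cannot be chosen independently of the representation. The
negatives of the involutions of $\mathfrak{A}_{6}=\mathrm{PSL}_{2}(9)\subset\mathrm{SO}_{3}(\F_{9})$
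are reflections and generate $W=\Z/2\times\mathfrak{A}_{6}$. So the splitting principle holds
for~$W$ over~$\F_{9}$. Over~$\CC$, the obstruction to lifting a torsor to the triple cover
of~$\mathfrak{A}_{6}$ is an invariant of~$W$ with values in $\HH^{2}(-,\Z/3)$ which vanishes on all
$2$-subgroups. It is not zero: the preimage of a Sylow subgroup $(\Z/3)^{2}$ is not abelian, so
on the generic $(\Z/3)^{2}$-torsor the obstruction is $\pm(t_{1})\cup(t_{2})$.
\end{itemize}
\end{para}

\section{The splitting principle for Witt and Milnor--Witt $K$-theory invariants}
\label{WittSect}

Let~$k$ have characteristic not~$2$. Write $\II^{n}(L)$ for the $n$th power of the fundamental
ideal in the Witt ring of~$L$, meaning the whole ring if $n\leq 0$, and $\KK^{MW}_{n}(L)$ for
the $n$th Milnor--Witt $K$-group.

\begin{para}
\textbf{Theorem.}
{\it
Theorems~A and~B hold over~$k$ for invariants with values in~$\II^{n}$ or in~$\KK^{MW}_{n}$,
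for every $n\in\Z$.
}

\begin{proof}
Every $W$-torsor is defined over a finitely generated extension of~$k$, so it suffices to
consider fields in~$\Fields_{k}$. Let~$a$ vanish on the subgroups named in the respective
theorem.

Suppose that~$a$ has values in~$\II^{m}$ for some $m\geq 0$. By Milnor's conjecture on quadratic
forms~\cite{OVV,Mo2} we have $\II^{m}/\II^{m+1}\simeq\KK^{M}_{m}/2$. So the reduction of~$a$
has values in the cycle module $\KK^{M}_{\ast}/2$, and is zero by Theorem~A, respectively~B.
Thus~$a$ has values in~$\II^{m+1}$. Since $\bigcap_{m}\II^{m}(L)=0$ by Arason and
Pfister~\cite{AP}, we get $a=0$.

For Milnor--Witt $K$-theory we use, as in~\cite[5.4]{GH}, Morel's natural embedding of
$\KK^{MW}_{n}$ into $\KK^{M}_{n}\times\II^{n}$, see~\cite{Mo1}. Both components of~$a$ vanish by
what has been proved.
\end{proof}
\end{para}

\end{document}
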